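\documentclass[oneside,12pt,leqno]{amsart}
\usepackage{amssymb}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{maintheo}[thm]{Main Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\ip}[1]{\langle#1\rangle}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tens}{\otimes}
\newcommand{\tw}{\widetilde w}
\newcommand{\tB}{\widetilde B}
\newcommand{\NE}{\mathcal{N\!E}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Spin}{\mathrm{Spin}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}
\title[Kato inequalities and Cramer's rule]{Refined Kato inequalities
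and Cramer's rule}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short proof of the theorem of Calderbank, Gauduchon and Herzlich
which expresses the refined Kato constants of Stein--Weiss operators in terms
of conformal weights, including its sharpness assertion. The eigenvalues of
the symbols are found by applying Cramer's rule to a Hermitian matrix of size
at most the dimension of the manifold. Each constant is then obtained by
maximizing, over a box, a function which is affine in every variable.
\end{abstract}
\maketitle

\section*{Introduction}

Let $\xi$ be a section of a vector bundle with a metric connection $\nabla$
over a Riemannian $n$-manifold. Kato's inequality says that
$\bigl|d|\xi|\bigr|\leq|\nabla\xi|$ away from the zeros of $\xi$. If $\xi$
solves a suitable first order equation, it improves to
\begin{equation}\label{kato}
\bigl|d|\xi|\bigr|\leq k\,|\nabla\xi|
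\end{equation}
with $k<1$, and applications often depend on the exact value of $k$. Thus
R.~Schoen, L.~Simon and S.~T.~Yau~\cite{ssy} used $k^2=n/(n+2)$ for the second
fundamental form of a minimal hypersurface of Euclidean space, and S.~Bando,
A.~Kasue and H.~Nakajima~\cite{bkn} used $k^2=(n-1)/(n+1)$ for the Weyl tensor
of an Einstein metric. J.-P.~Bourguignon~\cite{jpb} traced the improvement to
the injective ellipticity of the equation.

The constants for general Stein--Weiss operators were found by D.~Calderbank,
P.~Gauduchon and M.~Herzlich~\cite{cgh} and, independently, by
T.~Branson~\cite{br-kato}. The proof in~\cite{cgh} computes higher Casimir
numbers from Weyl's dimension formula, feeds them into a recursion of Diemer
and Weingart, and determines the vertices of the resulting polyhedron. For
sharpness it appeals to Branson's classification of the elliptic Stein--Weiss
operators~\cite{br-ell}. That classification, like the proof
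in~\cite{br-kato}, rests on harmonic analysis on the sphere. The algebra
involved was developed further in~\cite{homma,sw}. Later
M.~Pilca~\cite{pilca} recovered the classification, except in one case, by
combining the computation of~\cite{cgh} with the branching rule.

In this paper we prove the Main Theorem of~\cite{cgh} in full without any of
these tools. From representation theory we take three classical facts: the
value of the quadratic Casimir, the decomposition of $\R^n\tens V$, and the
branching rule from $\so(n)$ to $\so(n-1)$. The idea is that the conformal
weight operator of $\so(n)$ becomes that of $\so(n-1)$ when its last row and
column are deleted. We therefore know the eigenvalues of a Hermitian matrix
and those of a principal submatrix. These determine the moduli of the last
coordinates of the unit eigenvectors, which are the numbers needed
for~\eqref{kato}.

Section~1 reduces the problem to linear algebra, and section~2 states the
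three facts and lists the conformal weights. The one real computation occupies
section~3. In section~4 we deduce the theorem and, at little extra cost, the
best constant in the case left open in~\cite{cgh} and the classification of
elliptic operators, both due to Branson. Section~5 contains examples.

\smallskip

{\sc Sources}. What we contribute is a proof, and the formulae it passes
through are known. The reduction in section~1 is that
of~\cite{br-kato,cgh}. Diagonalizing the symbols under $\so(n-1)$ is Branson's
point of view, and their eigenvalues (Corollary~\ref{norms}) were obtained
from spectra on the sphere in~\cite{br-ell,br-kato,ab}. In the physics
literature these eigenvalues are squares of reduced Wigner coefficients.
M.~Gould~\cite{gould} computed them by comparing the characteristic identities
of the matrices of generators of an algebra and a subalgebra, and his method
is the closest relative of section~3 that we know. Related scalar identities
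occur in recent work of T.~Kobayashi~\cite{kob}. Our use of Cramer's rule is
one of the standard proofs of the eigenvector-eigenvalue identity, whose
history is told in~\cite{dptz}.

\section{Strategy}

Let $n\geq2$ and let $\lambda$ be an irreducible unitary representation of
$\SO(n)$ or $\Spin(n)$ on $V$. Let $E$ be the associated bundle over an
oriented Riemannian (spin) $n$-manifold, with any metric connection $\nabla$.
We identify $\so(n)$ with $\Lambda^2\R^n$ by
$(a\wedge b)x=\ip{a,x}b-\ip{b,x}a$, and write $e_1,\ldots,e_n$ for the
standard basis. The \emph{conformal weight operator} on $\R^n\tens V$ and its
translate are
\begin{equation}\label{B}
B(\alpha\tens v)=\sum_{i=1}^n e_i\tens d\lambda(e_i\wedge\alpha)v,
\qquad \tB=B+\tfrac{n-1}2.
\end{equation}
They are equivariant and self-adjoint. The distinct eigenvalues
$\tw_1>\cdots>\tw_N$ of $\tB$ are the \emph{translated conformal weights}, and
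$\Pi_1,\ldots,\Pi_N$ denote the orthogonal projections onto the eigenspaces.
For $I\subseteq\{1,\ldots,N\}$, with complement $\widehat I$, put
$\Pi_I=\sum_{i\in I}\Pi_i$. The \emph{Stein--Weiss operators} on $E$ are the
operators $P_I=\Pi_I\circ\nabla$.

\begin{lemma}\label{schwarz}
Let $K_I=\max_{|v|=1}|\Pi_{\widehat I}(e_n\tens v)|$. Every solution of
$P_I\xi=0$ satisfies~\eqref{kato} with $k=K_I$ away from its zeros. No smaller
nonnegative constant is valid on flat $\R^n$.
\end{lemma}
\begin{proof}
At a point where $\xi\neq0$, put $v=\xi/|\xi|$ and choose a unit $1$-form
$\alpha$ of which $d|\xi|$ is a nonnegative multiple. Since
$\nabla\xi=\Pi_{\widehat I}\nabla\xi$ and $\alpha$ can be rotated to $e_n$,
\[
\bigl|d|\xi|\bigr|=\operatorname{Re}\ip{\nabla\xi,\alpha\tens v}
=\operatorname{Re}\ip{\nabla\xi,\Pi_{\widehat I}(\alpha\tens v)}
\leq K_I|\nabla\xi|.
\]
Now let $v$ attain the maximum and write
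$\Pi_{\widehat I}(e_n\tens v)=\sum e_i\tens v_i$. The section
$\xi(x)=v+\sum x_iv_i$ over $\R^n$ solves $P_I\xi=0$. At the origin it has
$|\nabla\xi|=K_I$ and $\partial_n|\xi|=K_I^2$.
\end{proof}

If $V$ has an invariant real form, one may use that instead. The proof is the
same, and $K_I^2$, as the top eigenvalue of a quadratic form, is unchanged by
complexification. So we keep $V$ complex.

It remains to find the numbers $|\Pi_j(e_n\tens v)|^2$. They are the residues
of $\ip{(z-\tB)^{-1}(e_n\tens v),e_n\tens v}$, and we shall compute this
function as follows. Let $T$ be a self-adjoint operator on a finite
dimensional space and $u$ a unit vector. Let $T'$ be the \emph{compression} of
$T$ to $u^\perp$, that is, $T$ followed by orthogonal projection onto
$u^\perp$. Cramer's rule, in an orthonormal basis containing $u$, reads
\begin{equation}\label{cramer}
\ip{(z-T)^{-1}u,u}=\frac{\det(z-T')}{\det(z-T)}.
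\end{equation}

\section{Representation theoretic background}

Let $m=\lfloor n/2\rfloor$ and $r=\lfloor(n-1)/2\rfloor$ be the ranks of
$\so(n)$ and of the stabilizer $\so(n-1)$ of $e_n$. We label irreducible
representations by their highest weights $\lambda=(\lambda_1,\ldots,\lambda_m)$.
These lie in $\Z^m$ or, in the \emph{properly half-integral} case, in
$(\frac12+\Z)^m$. They are \emph{dominant}:
$\lambda_1\geq\cdots\geq\lambda_{m-1}\geq|\lambda_m|$, with $\lambda_m\geq0$
if $n$ is odd. The weights of $\C^n$ are the signed coordinate vectors
$\pm\eps_i$, together with $0$ if $n$ is odd. Here are the facts that we use
(see~\cite{fegan} for the first two and \cite[\S25.3]{fh} for the third).

\smallskip\noindent\textbf{Casimir number.}
The element $-\sum_{i<j}(e_i\wedge e_j)^2$ acts on $V$ by the scalar
$c(\lambda)=\sum_i\lambda_i(\lambda_i+n-2i)$.

\smallskip\noindent\textbf{Tensor product rule.}
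The summands of $\R^n\tens V$ are the dominant weights $\lambda\pm\eps_i$,
together with $\lambda$ itself if $n$ is odd and $\lambda_m\neq0$. Each occurs
once.

\smallskip\noindent\textbf{Branching rule.}
Under $\so(n-1)$ we have $V=\bigoplus V_\kappa$, with one irreducible summand
for each $\kappa=(\kappa_1,\ldots,\kappa_r)\in(\lambda_1+\Z)^r$ such that
\begin{equation}\label{branch}
\begin{aligned}
&\lambda_1\geq\kappa_1\geq\lambda_2\geq\cdots\geq\lambda_m\geq|\kappa_m|
&&\quad(n\text{ odd}),\\
&\lambda_1\geq\kappa_1\geq\lambda_2\geq\cdots\geq\kappa_{m-1}\geq|\lambda_m|
&&\quad(n\text{ even}).
\end{aligned}
\end{equation}

\smallskip

For $n$ even, conjugation by a reflection of $\R^n$ changes the sign of
$\lambda_m$ and affects neither the $\tw_j$ nor the $K_I$. We therefore assume
$\lambda_m\geq0$. For $n$ odd we set $\lambda_{m+1}=0$. With
$\rho_i=\frac{n-1}2-i$, define
\begin{gather*}
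a_i=\lambda_{i+1}+\rho_i\quad(0\leq i\leq r),\qquad
b_i=\lambda_i+\rho_i\quad(1\leq i\leq m),\\
y_i=\kappa_i+\rho_i\quad(1\leq i\leq r).
\end{gather*}
The $a_i$ are nonnegative, and
\begin{equation}\label{order}
a_0>b_1\geq a_1>b_2\geq a_2>\cdots.
\end{equation}
By~\eqref{branch}, as $\kappa$ varies, the numbers $|y_1|,\ldots,|y_r|$ take
independently all values
\begin{equation}\label{range}
|y_i|\in[a_i,b_i]\cap(b_i+\Z).
\end{equation}

We next list the conformal weights. Formula~\eqref{B} can be written
$B=-\sum_{i<j}(e_i\wedge e_j)\tens d\lambda(e_i\wedge e_j)$, so the Casimir of
$\R^n\tens V$ is $(n-1)+c(\lambda)+2B$. Hence
\begin{equation}\label{eig}
\tB=\tfrac12\bigl(c(\mu)-c(\lambda)\bigr)
\quad\text{on a summand $\mu$ of $\R^n\tens V$.}
\end{equation}
This number is $a_{i-1}$ for $\mu=\lambda+\eps_i$, it is $-b_i$ for
$\mu=\lambda-\eps_i$, and it is $a_m=0$ for $\mu=\lambda$ ($n$ odd). Let
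$q_2<\cdots<q_s$ be the indices $i\in\{1,\ldots,r\}$ with
$\lambda_i-\lambda_{i+1}\geq1$, where $s=1$ if there are none. By the tensor
product rule, the distinct eigenvalues of $\tB$ are
\begin{equation}\label{list}
a_0>a_{q_2}>\cdots>a_{q_s}>(w_*)>-b_{q_s}>\cdots>-b_{q_2}.
\end{equation}
The middle term is present in two cases only: $w_*=-b_m$ if $n$ is even and
$\lambda_m>0$, and $w_*=a_m=0$ if $n$ is odd and $\lambda_m=\frac12$. (If $n$
is even and $\lambda_m=0$, the summands $\lambda\pm\eps_m$ occur together or
not at all, and have the same eigenvalue.) Thus $N=2s$ in these two cases,
$N=2s-1$ otherwise, and
\begin{equation}\label{pairs}
\tw_j=a_{q_j},\qquad \tw_{N+2-j}=-b_{q_j}\qquad(2\leq j\leq s).
\end{equation}

\begin{defn}
$\NE$ is the family of the $2^{s-1}$ sets formed by taking one element from
each pair $\{j,N+2-j\}$, $2\leq j\leq s$. We call $\lambda$ \emph{exceptional}
if $n$ is odd and $\lambda_m\in\{\frac32,\frac52,\ldots\}$.
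\end{defn}

In~\cite{cgh}, $\nu$ denotes the number of distinct values among
$\lambda_1,\ldots,\lambda_m$. If $n$ is odd and $\lambda_m\geq1$, then
$s=\nu+1$ and $N=2\nu+1$; otherwise $s=\nu$. So $\NE$ has the same meaning as
there, and $\lambda$ is exceptional precisely when $N=2\nu+1$ and $\lambda$ is
properly half-integral.

\section{Minors and conformal weights}

The Hermitian form $v\mapsto|\Pi_j(e_n\tens v)|^2$ is invariant under
$\so(n-1)$, and the $V_\kappa$ are pairwise inequivalent. By Schur's lemma
there are numbers $\pi_j(\kappa)\geq0$ such that
\begin{equation}\label{schur}
|\Pi_j(e_n\tens v)|^2=\sum_\kappa\pi_j(\kappa)\,|v_\kappa|^2,
\end{equation}
where $v_\kappa$ is the component of $v$ in $V_\kappa$. Write $\theta_d(z)=1$
for $d$ odd and $\theta_d(z)=z-\frac12$ for $d$ even.

\begin{prop}\label{resolvent}
For every $\kappa$ occurring in $V$,
\begin{equation}\label{res}
\sum_{j=1}^N\frac{\pi_j(\kappa)}{z-\tw_j}
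=\frac{\theta_n(z)\prod_{i=1}^r(z^2-y_i^2)}
{\prod_{i=0}^r(z-a_i)\prod_{i=1}^m(z+b_i)}.
\end{equation}
\end{prop}
\begin{proof}
If $n=2$, then $\dim V=1$ and $\tB$ is a $2\times2$ matrix with diagonal
entries $\frac12$ and eigenvalues $a_0,-b_1$, so this is~\eqref{cramer}.
Suppose $n\geq3$.

Let $H\subseteq\R^n\tens V$ be the space of $\so(n-1)$-highest weight vectors
of weight $\kappa$. In any decomposition of $\R^n\tens V$ into
$\so(n-1)$-irreducibles, each copy of $\kappa$ contributes one vector to a
basis of $H$. Let $u=e_n\tens v$, where $v$ is a unit highest weight vector of
$V_\kappa$. As $\kappa$ occurs just once in $e_n\tens V$, the orthogonal
complement of $u$ in $H$ is $H'=H\cap(\R^{n-1}\tens V)$. Let $T$ be the
restriction of $\tB$ to $H$, and $T'$ its compression to $H'$.
By~\eqref{cramer}, the left side of~\eqref{res} is $\det(z-T')/\det(z-T)$.

\smallskip\noindent\textit{The two spectra.}
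By a \emph{move} we mean adding a weight of $\C^n$ to $\lambda$, or adding a
weight of $\C^{n-1}$ to $\kappa$. A move is \emph{blocked} if the new pair
violates~\eqref{branch}, or if it adds $0$ to a weight whose last coordinate
($\lambda_m$ or $\kappa_r$) vanishes. Note that~\eqref{branch} forces both
weights to be dominant.

The operator $T$ has one eigenvalue~\eqref{eig} for each summand $\mu$ of
$\R^n\tens V$ which contains $\kappa$, that is, for each unblocked move
$\lambda\to\mu$. We call $\frac12(c(\mu)-c(\lambda))$ the \emph{value} of the
move, whether it is blocked or not. The values of all $n$ moves of $\lambda$
are the roots of the denominator in~\eqref{res}.

Compressing $\tB$ to $\R^{n-1}\tens V$ deletes the term $i=n$ of~\eqref{B}.
The result is $\tB'+\frac12$, where $\tB'$ is the translated conformal weight
operator of $\so(n-1)$, acting on each summand of
$\bigoplus_{\kappa'}\R^{n-1}\tens V_{\kappa'}$. The tensor product rule is
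symmetric in the two dominant weights involved. So the summands containing
$\kappa$ correspond to the unblocked moves $\kappa\to\kappa'$, and each
contains it once. By~\eqref{eig} for $\so(n-1)$, each gives $T'$ the
eigenvalue
\[
\tfrac12\bigl(c'(\kappa)-c'(\kappa')+1\bigr),\qquad\text{where}\quad
c'(\kappa)=\sum_{i=1}^r(y_i^2-\rho_i^2).
\]
We again call this the value of the move. It is $\mp y_i$ for
$\kappa'=\kappa\pm\eps_i$, and $\frac12$ for $\kappa'=\kappa$ ($n$ even). So
the values of all $n-1$ moves of $\kappa$ are the roots of the numerator
in~\eqref{res}.

\smallskip\noindent\textit{Blocked moves cancel.}
For $n$ odd we may suppose here that $\kappa_m\geq0$, since changing its sign
only interchanges the moves $\kappa\pm\eps_m$ along with their values. The
move $\lambda+\eps_1$ is never blocked. Every other move appears exactly once
in the following table.
\[
\renewcommand{\arraystretch}{1.2}
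\begin{array}{|c|c|c|c|}
\hline
\text{moves}&\text{for}&\text{each is blocked iff}&\text{values if blocked}\\
\hline
\lambda-\eps_i,\ \ \kappa+\eps_i&1\leq i\leq r&\kappa_i=\lambda_i&-b_i=-y_i\\
\lambda+\eps_{i+1},\ \ \kappa-\eps_i&1\leq i<m&\kappa_i=\lambda_{i+1}&a_i=y_i\\
\lambda+0,\ \ \kappa-\eps_m&n\text{ odd}&\lambda_m=\kappa_m=0&0=y_m\\
\lambda-\eps_m,\ \ \kappa+0&n\text{ even}&\kappa_{m-1}=\lambda_m=0
&-b_m=\frac12\\
\hline
\end{array}
\]
The first two rows hold because neighbouring terms of~\eqref{branch} differ by
integers. For the last two, observe that subtracting $1$ from a nonnegative
element of $\frac12\Z$ increases its modulus only if that element is $0$.

Thus the blocked moves contribute the same factors to the numerator and the
denominator of~\eqref{res}. Removing these factors leaves
$\det(z-T')/\det(z-T)$.
\end{proof}

For $t=(t_2,\ldots,t_s)\in\R^{s-1}$, define $F_1(t),\ldots,F_N(t)$ by the
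partial fraction expansion
\begin{equation}\label{F}
\sum_{i=1}^N\frac{F_i(t)}{z-\tw_i}
=\frac{\theta_N(z)\prod_{j=2}^s(z^2-t_j)}{\prod_{j=1}^N(z-\tw_j)}.
\end{equation}
The numerator is monic of degree $N-1$, so
\begin{equation}\label{Fi}
F_i(t)=\frac{\theta_N(\tw_i)\prod_{j=2}^s(\tw_i^2-t_j)}
{\prod_{j\neq i}(\tw_i-\tw_j)},\qquad \sum_{i=1}^NF_i(t)=1.
\end{equation}

\begin{cor}\label{norms}
We have $\pi_i(\kappa)=F_i(t(\kappa))$, where
$t(\kappa)=(y_{q_2}^2,\ldots,y_{q_s}^2)$.
\end{cor}
\begin{proof}
We simplify~\eqref{res}. If $1\leq i\leq r$ and $\lambda_i=\lambda_{i+1}$,
then $a_i=y_i=b_i$, and $z^2-y_i^2$ cancels $(z-a_i)(z+b_i)$. There is one
more cancellation in each of the two cases where $N$ and $n$ have different
parity. If $n$ is even and $\lambda_m=0$, then $\theta_n(z)/(z+b_m)=1$. If $n$
is odd and $\lambda_m=\frac12$, then $(z^2-y_m^2)/(z+b_m)=z-\frac12$.
By~\eqref{list}, what remains is the right side of~\eqref{F} at $t=t(\kappa)$.
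\end{proof}

\section{Refined Kato inequalities}

\begin{maintheo}[Calderbank--Gauduchon--Herzlich]\label{main}
Let $I\subseteq\{1,\ldots,N\}$. Every section $\xi$ of $E$ with $P_I\xi=0$
satisfies $\bigl|d|\xi|\bigr|\leq k_I|\nabla\xi|$ away from its zeros, where
\begin{equation}\label{kI}
\begin{split}
k_I^2&=\max_{J\in\NE}\ \sum_{i\in\widehat I\cap\widehat J}
\frac{\theta_N(\tw_i)\prod_{j\in J}(\tw_i+\tw_j)}
{\prod_{j\in\widehat J\setminus\{i\}}(\tw_i-\tw_j)}\\
&=1-\min_{J\in\NE}\ \sum_{i\in I\cap\widehat J}
\frac{\theta_N(\tw_i)\prod_{j\in J}(\tw_i+\tw_j)}
{\prod_{j\in\widehat J\setminus\{i\}}(\tw_i-\tw_j)}.
\end{split}
\end{equation}
Here $\theta_N(\tw_i)$ is $1$ for $N$ odd and $\tw_i-\frac12$ for $N$ even.
The constant is sharp, that is, $k_I=K_I$, if $\lambda$ is not exceptional. It
is also sharp for exceptional $\lambda$ if the extremum is attained at some
$J$ not containing $s=\nu+1$.
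\end{maintheo}

\begin{proof}[Proof of the Main Theorem]
Put $F=\sum_{i\in\widehat I}F_i$. By~\eqref{schur} and Corollary~\ref{norms},
\begin{equation}\label{exact}
K_I^2=\max_\kappa F(t(\kappa)).
\end{equation}
By~\eqref{range} and~\eqref{pairs}, the points $t(\kappa)$ lie in the box
\[
Q=\prod_{j=2}^s\,[\tw_j^2,\tw_{N+2-j}^2].
\]
Its vertices are indexed by $\NE$: the vertex $t_J$ has coordinates $\tw_j^2$,
$j\in J$. Since $F$ is affine in each variable separately, its maximum over
$Q$ is attained at a vertex. By~\eqref{Fi},
\[
F_i(t_J)=\frac{\theta_N(\tw_i)\prod_{j\in J}(\tw_i^2-\tw_j^2)}
{\prod_{j\neq i}(\tw_i-\tw_j)}.
\]
This vanishes for $i\in J$, and for $i\notin J$ it is the $i$th term
in~\eqref{kI}. Hence the first expression in~\eqref{kI} is $\max_QF$, and the
second equals it because $\sum_iF_i=1$. So $K_I\leq k_I$, and
Lemma~\ref{schwarz} gives the inequality.

We have $K_I=k_I$ as soon as some maximizing vertex is of the form
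$t(\kappa)$. In~\eqref{range}, $|y_{q_j}|$ can always take the value
$b_{q_j}$. It can take the value $a_{q_j}$ if
$b_{q_j}-a_{q_j}=\lambda_{q_j}-\lambda_{q_j+1}$ is an integer, which fails only
for $\lambda$ exceptional and $j=s$. Therefore every $t_J$ is of the form
$t(\kappa)$, unless $\lambda$ is exceptional and $s\in J$.
\end{proof}

The proof is now complete. We record two results of
Branson~\cite{br-kato,br-ell} which come with it.

\begin{remk}\label{exc}
For exceptional $\lambda$, the least value of $|y_{q_s}|=|\kappa_m|$ is
$\frac12$. Replace the endpoint $\tw_s^2=0$ in $Q$ by $\frac14$. The smaller
box still contains every $t(\kappa)$, and all of its vertices are of this
form. By~\eqref{exact}, $K_I^2$ is the largest value of $F$ at these vertices.
\end{remk}

Recall that $P_I$ is \emph{injectively elliptic} if
$\Pi_I(e_n\tens v)\neq0$ for all $v\neq0$, or equivalently if $K_I<1$.

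\begin{cor}
$P_I$ fails to be injectively elliptic if and only if $I$ is contained in some
$J\in\NE$, with $s\notin J$ when $\lambda$ is exceptional.
\end{cor}
\begin{proof}
By~\eqref{schur}, ellipticity fails exactly when $I$ lies in
$Z(\kappa)=\{i:\pi_i(\kappa)=0\}$ for some $\kappa$. For $J$ as in the
statement, $t_J$ is some $t(\kappa)$, and then $J\subseteq Z(\kappa)$.

Conversely, let $i\in Z(\kappa)$. For $N$ even the positive terms
of~\eqref{list} are at least $1$, so $\theta_N(\tw_i)$ is never zero.
By~\eqref{Fi}, $|\tw_i|=|y_{q_j}|\in[a_{q_j},b_{q_j}]$ for some $j$, and
then~\eqref{order} forces $i\in\{j,N+2-j\}$. As $a_{q_j}<b_{q_j}$, at most one
element of each pair lies in $Z(\kappa)$. Finally, for exceptional $\lambda$
we have $|y_{q_s}|>0=\tw_s$, so $s\notin Z(\kappa)$.
\end{proof}

\section{Refined Kato inequalities with $N=2$ or $3$}

For $N=2$ the box is a point. On (half-)spinors, $\tw_1=n/2$ and $\tw_2=0$, so
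the Dirac operator $P_2$ has
$K_{\{2\}}^2=(\tw_1-\frac12)/(\tw_1-\tw_2)=(n-1)/n$.

For $N=3$ the box is an interval. Let $\lambda=(k,\ldots,k,0,\ldots,0)$, with
a positive integer $k$ repeated $p$ times, $1\leq p\leq r$. The translated
weights are $k+\rho_0$, $\rho_p$ and $-k-\rho_p$. Since $F_1$ is decreasing,
\[
K_{\{2,3\}}^2=F_1(\tw_2^2)=\frac{\tw_1+\tw_2}{\tw_1-\tw_3}
=\frac{k+n-p-1}{2k+n-p-1}.
\]
The choices $(k,p)=(2,1)$ and $(2,2)$ give the two constants quoted in the
introduction.

Finally let $\lambda=(k,\ldots,k)$ be exceptional. The translated weights are
$k+\rho_0$, $0$ and $-k$, so $F_2(t)=2t/\bigl(k(2k+n-1)\bigr)$.
Formula~\eqref{kI} gives only $k_{\{2\}}=1$, whereas Remark~\ref{exc} gives
\[
K_{\{2\}}^2=1-F_2(\tfrac14)=1-\frac1{2k(2k+n-1)},
\]
in agreement with the separate computation in~\cite[\S6]{cgh}.

\begin{thebibliography}{99}

\bibitem{ab} I.~Avramidi and T.~Branson, \emph{A discrete leading symbol and
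spectral asymptotics for natural differential operators}, J. Funct. Anal.
\textbf{190} (2002), 292--337.

\bibitem{bkn} S.~Bando, A.~Kasue and H.~Nakajima, \emph{On a construction of
coordinates at infinity on manifolds with fast curvature decay and maximal
volume growth}, Invent. Math. \textbf{97} (1989), 313--349.

\bibitem{jpb} J.-P.~Bourguignon, \emph{The magic of Weitzenb\"ock formulas},
in: Variational methods (Paris, 1988), Birkh\"auser, 1990, 251--271.

\bibitem{br-ell} T.~Branson, \emph{Stein--Weiss operators and ellipticity},
J. Funct. Anal. \textbf{151} (1997), 334--383.

\bibitem{br-kato} T.~Branson, \emph{Kato constants in Riemannian geometry},
Math. Res. Lett. \textbf{7} (2000), 245--261.

\bibitem{cgh} D.~M.~J.~Calderbank, P.~Gauduchon and M.~Herzlich, \emph{Refined
Kato inequalities and conformal weights in Riemannian geometry}, J. Funct.
Anal. \textbf{173} (2000), 214--255; arXiv:math/9909116.

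\bibitem{dptz} P.~B.~Denton, S.~J.~Parke, T.~Tao and X.~Zhang,
\emph{Eigenvectors from eigenvalues: a survey of a basic identity in linear
algebra}, Bull. Amer. Math. Soc. \textbf{59} (2022), 31--58.

\bibitem{fegan} H.~D.~Fegan, \emph{Conformally invariant first order
differential operators}, Quart. J. Math. Oxford \textbf{27} (1976), 371--378.

\bibitem{fh} W.~Fulton and J.~Harris, \emph{Representation theory: a first
course}, Graduate Texts in Math. \textbf{129}, Springer, 1991.

\bibitem{gould} M.~D.~Gould, \emph{The characteristic identities and reduced
matrix elements of the unitary and orthogonal groups}, J. Austral. Math. Soc.
Ser. B \textbf{20} (1978), 401--433.

\bibitem{homma} Y.~Homma, \emph{Bochner--Weitzenb\"ock formulas and curvature
actions on Riemannian manifolds}, Trans. Amer. Math. Soc. \textbf{358} (2006),
87--114.

\bibitem{kob} T.~Kobayashi, \emph{Stability of branching multiplicities for
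orthogonal Gelfand pairs}, preprint (2026), arXiv:2604.22262.

\bibitem{pilca} M.~Pilca, \emph{A new proof of Branson's classification of
elliptic generalized gradients}, Manuscripta Math. \textbf{136} (2011),
65--81; arXiv:1003.1451.

\bibitem{ssy} R.~Schoen, L.~Simon and S.~T.~Yau, \emph{Curvature estimates for
minimal hypersurfaces}, Acta Math. \textbf{134} (1975), 275--288.

\bibitem{sw} U.~Semmelmann and G.~Weingart, \emph{The Weitzenb\"ock machine},
Compos. Math. \textbf{146} (2010), 507--540.

\end{thebibliography}
\end{document}
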